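# Time dependent ion optics for a deterministic single ion source: aberration correction to any order and sub-ångström focusing

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ion released from a Paul trap reaches the focusing optics at a known time, so the lens voltage can be shaped during its passage. We prove that one waveform on the centre electrode of an ordinary einzel-lens can remove spherical, chromatic and all other rotationally symmetric aberrations simultaneously, to any prescribed order. The peak voltage does not grow with the order. We then give an explicit three-pulse lens and bound its spot at finite aperture, including the end fields of the electrodes. For Gaussian beams of 101 eV $^{40}\mathrm{Ca}^+$ ions modelled on the source of Fickler et al., the 1σ-spot radius is below 0.38 nm at 2 mK and below 0.09 nm at 100 µK. Their best simulated values at this energy are 1.5 nm and 0.9 nm. Our results are analytical and, like those simulations, assume noise-free voltages.

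## 1 Motivation

Solid state quantum devices require dopants at prescribed sites, preferably implanted at low energy to limit straggling. A laser-cooled ion extracted from a Paul trap occupies a phase space volume small enough for this task [1, 2]. Fickler et al. [1] simulated einzel-lenses for such a source at about 100 eV and obtained spots down to 0.9 nm. One voltage step during the passage reduced the spherical aberration and left the chromatic aberration uncorrected. Spots of about 0.4 nm were predicted with 10 kV post-acceleration [1] and in an earlier proposal [3]. Experiments have since reached 5.8 nm at keV energies [4] and have implanted rare-earth ions [5].

Static round lenses without space charge always have spherical and chromatic aberration. Scherzer, who proved this, also named time dependent fields as a way out [6]. Schönhense and Spiecker proposed switched fields for correcting the two primary aberrations [7], and pulsed einzel-lenses have been studied numerically [8]. Matyshev's $t^{-2}$ fields make trajectories from an instantaneous source independent of energy [9, 10], but do not in general remove geometrical aberrations. Time dependent quadratic potentials give ideal focusing [11], but require special electrodes.

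Control theory has results on generating Hamiltonian maps with suitable families of potentials [12, 13], and on perturbing their Taylor coefficients with a freely chosen potential [14]. A given einzel-lens offers only one potential, and that potential obeys Laplace's equation.

We show that this one potential suffices for exact correction to every finite order (Theorem 1). To our knowledge this has not been shown before. Because the result does not determine a spot size, we add an explicit design with a rigorous spot bound (Theorem 2).

## 2 Model of the triggered ion source

*Equations of motion:* An ion of charge $q$ and mass $m$ moves classically and non-relativistically in a quasistatic electrode field. Image charges, stray fields and voltage noise are neglected. We divide the Hamiltonian by $m$, so that $\mathbf p$ is the velocity.

A reference ion travels along the $z$-axis. Another ion deviates from it by $w=(\mathbf r,\mathbf p_\perp,\zeta,\eta)$, where $\zeta$ and $\eta$ are the axial position and velocity deviations. The initial value $w_0$ is taken in the field-free region behind the trap. A delay $\delta t$ of the ion relative to the lens waveform equals an offset $\zeta_0=-v\,\delta t$, so trigger jitter is contained in $w_0$.

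*Landing point:* Let the reference ion reach the target with velocity $v$, after the field is switched off. With $w$ evaluated at that instant and $p_z=v+\eta$, the other ion lands at

$$\mathbf R=\mathbf r-\zeta\,\mathbf p_\perp/p_z .\tag{1}$$

Put $E=(p^2-v^2)/2$. Then $\mathbf R\cdot d\mathbf p_\perp+(\zeta/p_z)\,dE=\mathbf r\cdot d\mathbf p_\perp+\zeta\,d\eta$. Hence the *landing variables* $(\mathbf R,\mathbf p_\perp,\zeta/p_z,E)$ are canonical.

*Beam parameters:* As in [1], the 1σ-spot radius $r_{68}$ contains 68% of the ions. That work reports $v=22.1$ km/s and a velocity spread of at most 1.3 m/s. Its unfocused radii at 247 mm are 16.5 µm at 2 mK and 3.7 µm at 100 µK. For a round Gaussian, $r_{68}$ is 1.51 standard deviations, which fixes the angular spread $\sigma'$.

The emittance is not quoted in [1]. We assume that extraction preserves the thermal value $k_BT/m\omega$ for the product of position and velocity spreads, with $\omega/2\pi=430$ kHz radially and 280 kHz axially. We also place both waists at $z=0$. The initial coordinates are then independent centred Gaussians, with the following standard deviations per axis (rounded up).

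| Beam | position $\sigma_r$ | angle $\sigma'$ | $\delta v/v$ |
|---|---|---|---|
| 2 mK | 160 nm | 44.3 µrad | $5.9\times10^{-5}$ |
| 100 µK | 36 nm | 10 µrad | $5.9\times10^{-5}$ |

For both beams we take $\sigma_\zeta=0.2$ µm. Adding the 0.34 ns trigger jitter measured in [1] gives $\sigma_\zeta=7.6$ µm.

## 3 Analysis of time dependent ion optics

### 3.1 Einzel-lens with one driven electrode

Let $\phi(r,z)$ be the potential for unit voltage on the centre electrode, and let $\Phi(z)=\phi(0,z)$. With the waveform $U(t)$ and $u=qU/m$,

$$H=\tfrac12p^2+u(t)\,\phi,\qquad \phi=\Phi-\tfrac14r^2\Phi''+O(r^4).\tag{2}$$

We assume that $\Phi''$ has a strict local extremum at a point $z_0$ between trap and target, with $\Phi'(z_0)\Phi''(z_0)\neq0$. Any single-humped axial potential with a convex entrance tail qualifies. Indeed, $\Phi''$ rises from zero in the tail and returns to zero at the first inflection point, and $\Phi'>0$ in between.

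*Description of aberrations:* Consider symplectic maps of $w$ that fix the origin and commute with rotations about the axis and reflections in planes containing it. Their Taylor polynomials of order $N$, called jets, form a group $G_N$.

Let $P_n$ be the invariant homogeneous polynomials of degree $n$. They are polynomials in $\zeta$, $\eta$ and the *radial quadratics* $r^2$, $\mathbf r\cdot\mathbf p_\perp$, $p_\perp^2$. Write $e^X$ for the jet of the time-one flow of a Hamiltonian $X$.

By the Dragt–Finn factorization [15], every jet is uniquely a linear map times $e^{X_3}\cdots e^{X_{N+1}}$, with $X_n$ homogeneous of degree $n$. By uniqueness, $X_n\in P_n$ for jets in $G_N$. The linear maps form $G_1=SL_2(\mathbb R)\times SL_2(\mathbb R)$. Thus $G_N$ is connected, and its Lie algebra is $P_2\oplus\dots\oplus P_{N+1}$ with the truncated Poisson bracket. For $n\ge2$ the kernel of $G_n\to G_{n-1}$ is the additive group $P_{n+1}$.

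**Theorem 1.** *There is an interval $J$ near $z_0$ with the following property. Take $z_a<z_b$ in $J$. Fix one smooth waveform that stops the reference ion at $z_a$, and another that sends it from rest at $z_b$ to the target. For every $N\ge2$, $g\in G_N$ and $u_0>0$, a smooth waveform with $|u|\le u_0$ can be inserted between them such that*

1. *it moves the reference ion from $z_a$ to $z_b$ without reversing it, and*
2. *the complete map from $w_0$ to the landing variables has the jet $g$.*

*In particular, for any magnification $M\ne0$ one can achieve*

$$\mathbf R=M\,\mathbf r_0+O(|w_0|^{N+1}).\tag{3}$$

Equation (3) removes the spherical and chromatic aberrations, the sensitivity to jitter and all mixed terms through order $N$. The peak voltage is that of the two fixed waveforms, whatever $N$ is.

The proof moves the ion in short hops separated by waits. Each hop acts like a potential that is not bound by Laplace's equation. We show that hops and waits generate every jet, and then reduce the voltage by rescaling.

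*Effective potential of a hop:* Wherever $\Phi'\neq0$, any smooth reference motion $z(t)$ is produced by $u=-\ddot z/\Phi'(z)$. In particular, the stopping and launching waveforms exist.

Set $c=\dot z/\Phi'(z)$ and make the canonical substitution $\mathbf p=\mathbf P+c\nabla\phi$. The Hamiltonian becomes $\frac12|\mathbf P+c\nabla\phi|^2+(u+\dot c)\phi$, where $u+\dot c=-c^2\Phi''(z)$. Moving the origin to the reference ion gives

$$T+c\,D_z+c^2W_z,\tag{4}$$

with

$$T=\tfrac12P^2,\qquad D_z=\mathbf P\cdot\big(\nabla\phi-\Phi'(z)\mathbf e_z\big),\qquad W_z=\tfrac12|\nabla\phi|^2-\Phi''(z)\,\phi .$$

When the reference ion is at rest, $\mathbf P=\mathbf p$. Waiting for a time $a$ with the voltage off therefore gives $e^{aT}$.

For a hop take $z(t)=z_1+\varepsilon h(t/\delta)$. Here $h$ is smooth and non-decreasing on $[0,1]$, equals 0 near 0 and equals 1 near 1. For $b>0$ choose

$$\delta=\frac{\varepsilon^2}{b\,\Phi'(z_a)^2}\int_0^1h'^2 .$$

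As $\varepsilon\to0$ and $z_1\to z_a$, we have $\int dt\to0$, $\int|c|\,dt\to0$ and $\int c^2dt\to b$. The jet of the hop thus tends to $e^{bW_{z_a}}$, locally uniformly in $b$.

The term $|\nabla\phi|^2$ is the familiar ponderomotive potential, and related limits are used in [12, 13]. Since it only appears with $b>0$, a sign obstruction of Scherzer's type must still be excluded.

Inserting (2) and dropping a constant gives

$$W_z=\tfrac12\lambda_rr^2+\tfrac12\lambda_z\zeta^2+\alpha\zeta^3+\beta\zeta r^2+\dots,$$

$$\lambda_r=\tfrac34\Phi''^2-\tfrac12\Phi'\Phi''',\qquad\lambda_z=\Phi'\Phi''',$$

$$6\alpha=2\Phi''\Phi'''+\Phi'\Phi'''',\qquad4\beta=\Phi''\Phi'''-\Phi'\Phi''''.$$

The analytic function $\Phi'''$ changes sign at $z_0$, and $\Phi'''/\Phi''''\to0$ there. On one side of $z_0$ there is therefore an interval $J$ on which $\Phi'\ne0$ and

$$\lambda_r>2\lambda_z>0,\qquad\alpha\neq0,\qquad\beta\neq0.\tag{5}$$

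From now on $W=W_{z_a}$.

*Generation of all aberration terms:* We first show that

$$\operatorname{span}\{P_3,P_n\}=P_{n+1}\qquad(n\ge3).\tag{6}$$

For a non-zero linear form $l$ in $(\zeta,\eta)$ we have $\{l^3,F\}=3l^2\{l,F\}$, and $\{l,\cdot\}$ maps $P_n$ onto $P_{n-1}$. This yields all multiples of $\zeta^2$, $\zeta\eta$ and $\eta^2$.

Now let $Q$ be a radial quadratic and $F$ a polynomial in the radial quadratics. Modulo the multiples just obtained,

$$\{\zeta Q,\eta F\}\equiv QF,\qquad\{\zeta Q,\zeta\eta F\}\equiv\zeta QF,\qquad\{\zeta Q,\eta^2F\}\equiv2\eta QF .$$

These are all the remaining terms, which proves (6).

Next we show that the Lie algebra $L$ generated by $T$ and $W$ is that of $G_N$. By (6) it suffices to work modulo terms of degree four and higher. If a function $f$ of position lies in $L$, so does $\{W,\{f,T\}\}=\nabla W\cdot\nabla f$. On the span of $r^2,\zeta^2,\zeta^3,\zeta r^2$, the operator $\nabla W\cdot\nabla$ has the eigenvectors

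$$f_r=r^2-\frac{4\beta}{\lambda_z}\zeta r^2,\qquad f_z=\zeta^2-\frac{6\alpha}{\lambda_z}\zeta^3+\frac{2\beta}{\lambda_z-2\lambda_r}\zeta r^2,\qquad\zeta^3,\qquad\zeta r^2 .$$

The eigenvalues are $2\lambda_r$, $2\lambda_z$, $3\lambda_z$ and $\lambda_z+2\lambda_r$, and they are distinct by (5). In the expansion

$$W=\frac{\lambda_r}2f_r+\frac{\lambda_z}2f_z+4\alpha\,\zeta^3+\frac{4\lambda_r^2\,\beta}{\lambda_z(2\lambda_r-\lambda_z)}\,\zeta r^2$$

no coefficient vanishes. Hence all four eigenvectors lie in $L$.

Brackets of $f_r$ and $f_z$ with $T$ give all of $P_2$ modulo $P_3$. Under $P_2$, the space $P_3$ splits into two irreducible parts. One consists of the cubic forms in $(\zeta,\eta)$ and contains $\zeta^3$. The other is spanned by linear forms times radial quadratics and contains $\zeta r^2$. So $L$ also contains $P_3$, as required.

*Absence of a sign obstruction:* Let $\Sigma$ be the set of finite products of $e^{aT}$ and $e^{bW}$ with positive parameters. Let $\Sigma^\circ$ consist of the elements having a representation at which the derivative with respect to the parameters has rank $\dim G_N$.

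Krener's theorem [16] states that such a full-rank product exists whenever the generators span the Lie algebra under brackets. Thus $\Sigma^\circ$ is non-empty. It is also open, and it is stable under multiplication by $\Sigma$ on either side.

We prove by induction that $\Sigma$ projects onto $G_n$ for every $n\le N$. The recurrence and half-space arguments are adapted from the theory of Lie semigroups [17].

For $n=1$, the closure of $\Sigma$ contains $e^{t(T+bW)}$ for $t,b>0$ by the Lie product formula. By (5) these flows are stable oscillations. They return arbitrarily close to the identity, so the closure contains them for $t<0$ as well. They generate $G_1$, so $\Sigma$ is dense in $G_1$. For any $g$, the open set $g(\Sigma^\circ)^{-1}$ then meets $\Sigma$, which gives $g\in\Sigma$.

Now suppose that $\Sigma$ projects onto $G_{n-1}$, and work in $G_n$. Define

$$K=\{X\in P_{n+1}:e^X\in\Sigma\},\qquad K^\circ=\{X\in P_{n+1}:e^X\in\Sigma^\circ\}.$$

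The set $K$ is closed under addition. The set $K^\circ$ is open and satisfies $K^\circ+K\subset K^\circ$. It is non-empty, because any element of $\Sigma^\circ$ can be inverted in $G_{n-1}$ by an element of $\Sigma$. We claim that a linear functional $\xi$ which is non-negative on $K$ must vanish.

* For $n=2$, choose $g\in\Sigma$ with linear part $-1$, so that $g^2=e^{X_0}$ with $X_0\in P_3$. For $X\in K$ and every integer $k\ge1$ we have $g\,e^{kX}g=e^{X_0-kX}\in\Sigma$. Hence $\xi(X)\le0$. So $\xi$ vanishes on $K$, which has interior points.
* For $n\ge3$, take $X\in P_3$ and $Y\in P_n$. Choose four elements of $\Sigma$ that project to $e^{X},e^{Y},e^{-X},e^{-Y}$. They differ from these by factors from $P_{n+1}$, which commute with $e^X$ and $e^Y$. The product of their $k$-th powers, in this order, is $e^{\pm k^2\{X,Y\}+kX_0}$ with a fixed $X_0\in P_{n+1}$. Replacing $X$ by $-X$ reverses the sign. Letting $k\to\infty$ gives $\xi(\{X,Y\})=0$, and (6) gives $\xi=0$.

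The convex cone spanned by $K$ is therefore all of $P_{n+1}$. For $X\in K^\circ$ write $-X=\sum t_iY_i$ with $Y_i\in K$ and $t_i\ge0$. Since $K^\circ$ is open, we can move $X$ slightly so that all $t_i$ are rational. Clearing denominators gives $0\in K^\circ$.

Thus $\Sigma$ contains a neighbourhood of the identity, and hence the whole connected group $G_n$. At $n=N$ we obtain $\Sigma=G_N$, and therefore $\Sigma^\circ=G_N$.

*Exact realisation:* We now show that any $g\in G_N$ is the jet of a forward motion from rest at $z_a$ to rest at $z_b$. Let $g_0$ be the jet of one hop of unit duration from $z_a$ to $z_b$. Write $g_0^{-1}g$ as a full-rank product. Replace each of its $k$ factors $e^{bW}$ by a hop of length $\varepsilon$. Finish with a hop of unit duration from $z_a+k\varepsilon$ to $z_b$.

Restrict the parameters to a small ball of dimension $\dim G_N$ on which the limiting product is a diffeomorphism onto a neighbourhood of $g$. The actual jet depends continuously on the parameters and converges uniformly on this ball as $\varepsilon\to0$. By Brouwer's fixed point theorem it equals $g$ somewhere in the ball once $\varepsilon$ is small. The same argument applies to every subinterval of $J$.

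*Reduction of the voltage:* Let $X$ have degree $i$ in the positions and $j\ne i$ in the velocities. Suppose a waveform $u(t)$ realises $e^X$. The slower waveform $\kappa^{-2}u(t/\kappa)$ covers the same interval and realises $e^{\kappa^{j-1}X}$.

The dilation $\Delta_\mu:(\mathbf x,\mathbf p)\mapsto(\mu\mathbf x,\mathbf p/\mu)$ is unchanged by such slowing. Every dilation can therefore be realised with arbitrarily small voltage. Moreover,

$$\Delta_\mu^{-1}\,e^{\kappa^{j-1}X}\,\Delta_\mu=e^X\qquad\text{if }\mu^{i-j}=\kappa^{1-j}.$$

Realise these three factors on three consecutive subintervals. First choose $\kappa$ so large that the middle waveform obeys $|u|\le u_0$. Then slow the two dilations until they obey it too. This realises $e^X$ within the bound.

The polynomials $r^2,p_\perp^2,\zeta^2,\eta^2,\zeta^3,\zeta r^2$ all have $i\neq j$, and they generate the Lie algebra. Every element of $G_N$ is thus a finite product of their flows, and can be realised with $|u|\le u_0$ by subdividing $[z_a,z_b]$.

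Finally, the stopping stage, the launching stage and the change to landing variables contribute fixed elements of $G_N$. We choose the inserted jet so that the total is $g$. This proves Theorem 1. ∎

### 3.2 Three-pulse lens with a finite aperture

Theorem 1 bounds neither the duration of the waveform nor the remainder in (3). For a definite spot size we use a quadratic potential, whose freedom from aberrations is well known [11]. The new elements are a pulse sequence that demagnifies the source strongly in all three directions at the same instant, and a bound for electrodes of finite length.

*Electrodes and pulses:* All lengths are now in mm, and a prime denotes the derivative with respect to $s=vt$. We use two tubes of radius $a=0.5$, which matches the 1 mm aperture of [1]. The first covers $194\le z\le208$. The second starts at $z=224$ and is closed by the grounded plane target at $z=s_T$. The surroundings are grounded.

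The tubes are pulsed one at a time. The active tube carries the continuously graded wall potential

$$V(z,s)=\frac{mv^2}{q}\,k(s)\,\big[B(s)-(z-s)^2\big],\tag{7}$$

where $mv^2/q=202$ V. In the first tube $B=0$, and in the second $B=(s_T-s)^2$. The pulse sequence is

$$k=\begin{cases}+1/4,&200<s<202\quad\text{(first tube)},\\-1/4,&232<s<233.13\quad\text{(second tube)},\\+1/4,&233.13<s<s_3\quad\text{(second tube)},\end{cases}$$

and $k=0$ otherwise. The values $s_3\approx235.069$ and $s_T\approx239.126$ are defined exactly by the focus condition (9) below. The pulses last 90, 51 and 88 ns, and $|V|<5.4$ kV.

**Theorem 2.** *For the beams of Section 2, this lens gives $r_{68}<0.38$ nm at 2 mK and $r_{68}<0.09$ nm at 100 µK. With 0.34 ns jitter the bounds are 0.9 nm and 0.20 nm. All extracted ions are counted.*

*Focusing in three dimensions:* Inside the active tube the potential is

$$\frac{mv^2}{q}\,k\,\Big[B-(z-s)^2+\tfrac12(r^2-a^2)+\psi\Big],$$

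where $\psi$ is harmonic and vanishes on the wall. With $\zeta=z-s$, the exact equations of motion are

$$\mathbf r''=-k\,\mathbf r-k\nabla_\perp\psi,\qquad\zeta''=2k\,\zeta-k\,\partial_z\psi.\tag{8}$$

First set $\psi=0$. Let $S$ and $C$ be the solutions with initial data $(0,1)$ and $(1,0)$ at $s=0$. Subscripts distinguish the radial and axial equations. Multiplying the elementary transfer matrices gives:

| $s$ | $S_r$ | $S_r'$ | $S_z$ | $S_z'$ |
|---|---|---|---|---|
| 200 | 200 | 1 | 200 | 1 |
| 202 | 109.743 | −83.6068 | 438.373 | 275.838 |
| 232 | −2398.46 | −83.6068 | 8713.51 | 275.838 |
| 233.13 | −2891.16 | −811.50 | 6356.39 | −4223.37 |
| $s_3$ | −2973.8 | 733.0 | 2320.4 | −572.0 |

During the last pulse, with $\theta=(s-233.13)/2$,

$$S_r=-3315.6\cos(\theta-0.51153),\qquad S_z=2174.8\cosh(1.73501-\sqrt2\,\theta).$$

Both solutions reach zero at the same later instant if the pulse ends when $S_r'/S_r=S_z'/S_z$, that is, when

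$$\tan(\theta-0.51153)=\sqrt2\,\tanh(1.73501-\sqrt2\,\theta).\tag{9}$$

The left side minus the right side increases from $-0.0017$ at $\theta=0.969$ to $+0.0013$ at $\theta=0.970$. The root $\theta=0.96956$ defines $s_3$. The common zero of $S_r$ and $S_z$ defines $s_T=s_3+4.057$.

Since $CS'-SC'=1$, the magnifications are $C_r(s_T)=1/733$ and $C_z(s_T)=-1/572$. The same matrices give $C_r(232)=-12.082$ and $C_z(232)=43.227$. Because $(C/S)'=-1/S^2$, the ratios $C/S$ change by less than $10^{-6}$ during the last two pulses. There we have $C_r\simeq S_r/198.5$ and $C_z\simeq S_z/201.6$.

For $\psi=0$, the landing point (1) is therefore

$$\mathbf R=\frac{\mathbf r_0}{733}-\chi\,\big(733\,\mathbf r_0'+3.69\,\mathbf r_0\big),\qquad\chi=-\frac{\zeta_0/572}{1+\zeta'(s_T)}.\tag{10}$$

Apart from rounding of the coefficients, this holds at any aperture. An ion that starts at $\mathbf r_0=0$, $\zeta_0=0$ lands on the axis regardless of its angle and velocity.

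*Accepted ions:* Call an ion accepted if

$$|\mathbf r_0'|\le3\sigma',\qquad|\mathbf r_0|\le5\sigma_r,\qquad|\zeta_0|\le5\sigma_\zeta,\qquad|\zeta_0'+\zeta_0/201.6|\le2\times10^{-4}.$$

The last combination has a standard deviation of at most $7.01\times10^{-5}$. The four Gaussian tails therefore add up to less than 0.016.

Since $|S_r|\le3316$ and $|C_r|\le17$, accepted ions stay within the radius $r_m=0.46$ at 2 mK and $r_m=0.11$ at 100 µK. They satisfy $|\zeta|\le0.26$ during the first pulse and $|\zeta|\le2.01\times10^{-4}S_z$ during the other two. In the final drift, $|\mathbf r'|\le r_m/4.5$ and $1+\zeta'\ge0.88$.

*Influence of the end fields:* The function $\psi$ is a sum of contributions from the two ends of the active tube. On the target, $\psi=(a^2-r^2)/2\le1/8$. By the maximum principle, the potential lies everywhere between the extreme electrode potentials. Hence $|\psi|\le65$ on the open ends of the first tube, and $|\psi|\le123$ on the entrance of the second.

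Expand the values on one end, bounded by $\psi_0$, in the functions $J_0(j_nr/a)$, where $j_n$ are the zeros of $J_0$. Parseval's identity bounds the coefficients by $\psi_0/|J_1(j_n)|$. Each mode decays as $e^{-j_n\ell/a}$ with the distance $\ell$ from that end. We use $|J_1(x)|\le x/2$, $j_1=2.405$ and $J_1(j_1)=0.519$. At points at least 3 mm from both ends, this contribution satisfies

$$|\nabla_\perp\psi|\le22.4\,\psi_0\,r\,e^{-4.8\ell},\qquad|\partial_z\psi|\le9.3\,\psi_0\,e^{-4.8\ell}.\tag{11}$$

The higher modes are smaller by a factor of more than $10^6$ and are covered by the rounding.

During the last pulse $S_z$ is convex and lies below its chord. The distance to the target thus obeys $\ell\ge3.58+0.58(s_3-s)$. During the middle pulse $S_z\le8723$, so $\ell\ge2.30+(s_3-s)$. Over these two pulses,

$$\int e^{-4.8\ell}\,ds\le1.3\times10^{-8}.$$

The distance to the open ends is at least 5.7 in the first tube and at least 6.2 in the second.

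By variation of constants, an extra force $F$ in (8) shifts the position at $s_T$ by $-\int SF\,ds/S'(s_T)$. The target field therefore causes shifts of at most

$$\text{radially: }\ \tfrac{3316}{733}\cdot\tfrac14\cdot2.8\,r_m\cdot1.3\times10^{-8}<4.2\times10^{-8}\,r_m,$$

$$\text{axially: }\ \tfrac{8723}{572}\cdot\tfrac14\cdot1.17\cdot1.3\times10^{-8}<5.9\times10^{-8}.$$

Through (1), the axial shift moves the landing point by less than $1.5\times10^{-8}r_m$. The same estimates for the three open ends add less than $3\times10^{-9}r_m$.

Between any two instants during the pulses, the Green's functions of (8) and their derivatives are below $10^3$. Positions during the pulses, and the final slopes, thus change by less than $10^{-5}$. This lies within the margins used above, so by continuity the bounds hold along the true trajectory. As $|\zeta(s_T)|<7\times10^{-5}$, the slope changes add less than $2\times10^{-9}r_m$ to the landing error.

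Every accepted ion therefore lands within $7\times10^{-8}r_m$ of the point (10). This is less than 0.033 nm at 2 mK and less than 0.008 nm at 100 µK.

*Spot size:* Fix axial initial data that satisfy the acceptance conditions. Then (10) is a round Gaussian with some variance $\nu$ per axis, and $|\chi|\le|\zeta_0|/500$. Put $\sigma_\chi=\sigma_\zeta/500$. By Minkowski's inequality, the integral of $\nu$ over the accepted axial data is at most

$$\sigma_*^2=\sigma_r^2\Big(\frac1{732}+3.7\,\sigma_\chi\Big)^2+\big(734\,\sigma'\sigma_\chi\big)^2 .$$

The conditional probability of $|\mathbf R|>\rho$ is $e^{-\rho^2/2\nu}\le2\nu/(e\rho^2)$. For $\rho=1.56\,\sigma_*$ its integral is below 0.303. Adding the rejected fraction of 0.016 leaves a total below 0.32. Hence

$$r_{68}\le1.56\,\sigma_*+7\times10^{-8}\,r_m .\tag{12}$$

Without jitter, $\sigma_*\le0.220$ nm at 2 mK and $\sigma_*\le0.050$ nm at 100 µK. With jitter, the values are 0.545 nm and 0.123 nm. Inserting them in (12) proves Theorem 2. ∎

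## 4 Comparison with earlier results and technical requirements

*Calculated spots:* The table compares 1σ-spot radii. Our entries are upper bounds, and the others are simulation results.

| Optics | 2 mK | 100 µK |
|---|---|---|
| Best static einzel-lens [1] | 1.5 nm | 0.9 nm |
| Einzel-lens with one voltage step [1] | 6.0 nm | 0.9 nm |
| 10 kV post-acceleration [1] | not given | < 0.4 nm |
| Proposal [3] (rms, different trap) | not given | 0.4 nm |
| **Three-pulse lens, 101 eV** | **0.38 nm** | **0.09 nm** |
| Three-pulse lens with 0.34 ns jitter | 0.9 nm | 0.20 nm |

At equal nominal energy, the gain over [1] is a factor of about four at 2 mK and ten at 100 µK. The comparison rests on the emittance assumption of Section 2. For a larger $\sigma_r$, the same estimates apply as long as the beam still fits the tubes.

Without jitter, the bounds are close to the radii of a perfect image of the source, which are 0.33 nm and 0.074 nm. The price of the axial demagnification is an rms spread of 3.4% in landing velocity, or 4% with jitter.

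*Stability of the pulses:* The calculated spots describe the optics and cannot be compared directly with the measured 5.8 nm of [4]. To first order, a relative amplitude error $\epsilon$ in the last pulse moves the landing point by

$$\frac{\epsilon\,|\mathbf r_0'|}{733}\int kS_r^2\,ds\approx6.7\times10^3\,\epsilon\,|\mathbf r_0'|\ \text{mm}.$$

For $\epsilon=3\times10^{-7}$ this is 0.09 nm rms per axis at 2 mK and 0.02 nm at 100 µK. The pulse lengths need a similar relative stability, and the target height must be held to a few nm. We do not claim that existing kV pulsers meet these requirements. Pulse stability also dominates the error budget of other pulsed optics [10].

A real design must further account for finite switching times, discrete wall electrodes and image charges. Straggling inside the target adds to the incident spot.

## 5 Outlook

For a triggered ion, no rotationally symmetric aberration of any finite order is intrinsic to an einzel-lens. A dedicated three-pulse lens reaches a calculated spot below one ångström without post-acceleration.

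It remains open how short the waveform of Theorem 1 can be, and how small its remainder can be made for a beam of given emittance. Since the theorem guarantees exact solutions, a numerical search for short low-order waveforms on an existing lens is a natural next step. They could be tested with the profiling-edge method of [4].
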